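\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Efimov's geometric law in Fock space]{On the eigenvalues of a Hamiltonian in Fock space.\\ Efimov's geometric law}
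\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice model operator $H$ of Albeverio, Lakaev and Rasulov is studied in the case of a resonance at the bottom $m$ of its essential spectrum. The distances from $m$ of its eigenvalues $E_n<m$ are found, up to an exponentially small relative error, from a finite secular equation. Hence the logarithmic asymptotics of their number has a bounded remainder. Efimov's geometric law $m-E_n\sim Ce^{-2\pi n/s}$ is proved in an explicit range of parameters, and it is shown to fail just beyond this range. The Hessian blocks of the dispersion function need not be proportional, and the Efimov effect occurs if and only if the mixed block is nonzero.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to locate the individual eigenvalues in the Efimov effect for a model operator $H$ in a cut Fock space. The operator describes three lattice particles whose number is not conserved.

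Efimov's prediction \cite{Ef70} has two parts. A system of three resonantly interacting particles has infinitely many bound states, and their binding energies form asymptotically a geometric progression. The first part was proved by Yafaev \cite{Y74}. Sobolev \cite{Sob} and Tamura \cite{Tam} found the leading term of the counting function, and a lattice version is given in \cite{ALM}.

For the operator $H$ the effect was announced in \cite{LR}. Albeverio, Lakaev and Rasulov \cite[Theorem 2.13(ii)]{ALR} proved that the number of eigenvalues below $z$ satisfies
\begin{equation}\label{old}
N(z)=\mathcal U_0|\log(m-z)|\,(1+o(1)),\qquad z\to m-0,
\end{equation}
if the two Hessian blocks of the dispersion function are proportional and nonzero. Formula \eqref{old} was later extended to dispersion functions with several minima \cite{Ras,MRT} and, for a related lattice Hamiltonian, to a spectral gap \cite{Lak}. It is equivalent to $m-E_n=\exp(-n/\mathcal U_0+o(n))$, so it does not control the ratio of consecutive binding energies.

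The geometric law has been proved for zero-range models in which the variables separate \cite{MF,FFT}, and within the Born--Oppenheimer approximation \cite{BFT}. The introductions of \cite{FFT,BFT} point out that the general works on the Efimov effect do not contain it. For one-particle operators with asymptotically inverse square potentials, a bounded remainder and a geometric law are due to Hassell and Marshall \cite{HM}. We know of no earlier result of this kind for $H$, or for a three-particle lattice operator.

Under hypotheses weaker than those of \cite{ALR} we obtain the following results.

(i) The operator $H$ has infinitely many eigenvalues below $m$ if and only if the normalized mixed Hessian $B$ is nonzero.

(ii) For every $B\ne0$ the numbers $\log(m-E_n)$ are given, up to $O(e^{-cn})$, by the roots of a finite secular equation. In particular $N(z)=\mathcal U_0|\log(m-z)|+O(1)$.

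(iii) If $0<\|B\|<b_*\approx0.9315$, then $m-E_n=C_He^{-2\pi n/s}(1+O(e^{-cn}))$.

(iv) The constant $b_*$ cannot be increased. Beyond it the ratio $(m-E_{n+1})/(m-E_n)$ may have no limit.

The proofs of \eqref{old} discard compact perturbations of a Birman--Schwinger operator. Such perturbations shift the phase of the eigenvalue sequence, so we have to keep them. We transform the threshold form of $H$ exactly into a system of Sturm--Liouville forms with a boundary condition. Possible threshold eigenvectors and resonances of $H$ itself require a separate estimate. The hyperspherical separation of the limit problem is Efimov's idea \cite{Ef73}. The splitting into a regular part and a charge is standard for point interactions \cite{DFT}.

The paper is arranged as follows. Section 2 contains the model and the results. Section 3 treats the scale-invariant limit form, and Section 4 compares $H$ with it. The normal form is constructed in Section 5. In Section 6 we reduce the counting problem to one dimension, and in Section 7 we prove the theorems. The exponents are computed in Appendix A.

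We use the following conventions. For a Hermitian form we write $\fa[x]=\fa[x,x]$, and $\ind\fa$ is the maximal dimension of a subspace on which $\fa$ is negative definite. An operator and its form are denoted by the same letter. The letters $c,C$ stand for positive constants that do not depend on the spectral parameter. By Hardy's inequality in $\R^n$ we mean $\||y|^{-a}F\|\le C\||\nabla|^aF\|$, $0\le a<n/2$.

\section{The model operator and statement of results}

Let $\mathcal H=\C\oplus L_2(\T^3)\oplus L_2^s((\T^3)^2)$, where the index $s$ indicates symmetric functions. The operator $H$ acts on $f=(f_0,f_1,f_2)\in\mathcal H$ by
\begin{align*}
(Hf)_0&=u_0f_0+\int v(q)f_1(q)\,dq,\\
(Hf)_1(p)&=v(p)f_0+u(p)f_1(p)+\int v(q)f_2(p,q)\,dq,\\
(Hf)_2(p,q)&=\tfrac12\big(v(p)f_1(q)+v(q)f_1(p)\big)+w(p,q)f_2(p,q),
\end{align*}
with $u_0\in\R$.

\begin{assumption}\label{A1}
The functions $w\in C^{2,\theta}$, $u\in C^{1,\theta}$ and $v\in C^{0,\theta}$ are real and even, for some $0<\theta\le1/2$. The function $w$ is symmetric. It attains its minimum $m$ only at $(0,0)$, and this minimum is non-degenerate.
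\end{assumption}

The Fredholm determinant of the associated generalized Friedrichs model $h(p)$ at the energy $m$ is
\[
\Delta(p)=u(p)-m-\frac12\int_{\T^3}\frac{v^2(q)\,dq}{w(p,q)-m}.
\]

\begin{assumption}\label{A2}
$\Delta(0)=0$, $v(0)\ne0$, and $\Delta(p)>0$ for $p\ne0$.
\end{assumption}

The first two conditions say that $h(0)$ has an $m$ energy resonance \cite[Lemma 3.2]{ALR}. The third says that the two-particle branch of the essential spectrum stays above $m$ for $p\neq0$. Both assumptions are in force throughout the paper.

Write the quadratic part of $w-m$ at the origin as $(Ap,p)+2(A_1p,q)+(Aq,q)$ and put
\[
B=A^{-1/2}A_1A^{-1/2}.
\]
This matrix is symmetric and $\|B\|<1$.

\begin{remark}
The hypotheses of \cite[Theorem 2.13(ii)]{ALR} imply Assumptions \ref{A1} and \ref{A2}. They require in addition that $B$ be a nonzero multiple of the identity.
\end{remark}

For $\lambda\in\R$ define in $L_2(\Sp^2)$ the operator $M(\lambda)=(2\pi)^{-1}(D(\lambda)-K(\lambda))$. Here $D(\lambda)$ multiplies spherical harmonics of degree $\ell$ by $d_\ell(\lambda)$, $K(\lambda)$ is an integral operator, and
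\[
d_\ell(\lambda)=2\,\frac{|\Gamma(\frac{\ell+2+i\lambda}2)|^2}{|\Gamma(\frac{\ell+1+i\lambda}2)|^2},\qquad
K(\lambda;e,e')=\frac1{\pi^2}\int_\R\frac{\cos\lambda x\,dx}{(2\cosh x+2(Be,e'))^2}.
\]

\begin{definition}
The \emph{exponents} $s_1\ge\dots\ge s_d\ge0$ are the numbers $s\ge0$ with $\ker M(s)\ne0$, each repeated $\dim\ker M(s)$ times. We set $\tau_j(t)=s_jt$ if $s_j>0$, and $\tau_j(t)=\arctan t$ if $s_j=0$.
\end{definition}

The exponents depend only on $B$, and $1\le d<\infty$ (Lemmas \ref{sep} and \ref{expo}). Let $N(z)=\ind(H-z)$. Let $E_1\le E_2\le\dots$ be the eigenvalues of $H$ below $m$, with multiplicity.

\begin{theorem}\label{main}
The spectrum of $H$ below $m$ is discrete.

{\rm(i)} If $B=0$, it is finite.

{\rm(ii)} If $B\ne0$, then $s_1>0$, and there are a unitary $d\times d$ matrix $U$, an integer $n_0$ and $c>0$ such that
\begin{equation}\label{En}
m-E_n=e^{-2t_{n+n_0}}\big(1+O(e^{-cn})\big),\qquad n\to\infty.
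\end{equation}
Here $t_1\le t_2\le\dots$ are the positive roots of
\begin{equation}\label{sec}
\det\big(I-U\diag(e^{2i\tau_1(t)},\dots,e^{2i\tau_d(t)})\big)=0,
\end{equation}
each repeated according to the nullity of the matrix. Moreover,
\begin{equation}\label{Nz}
N(z)=\frac{s_1+\dots+s_d}{2\pi}\,|\log(m-z)|+O(1),\qquad z\to m-0.
\end{equation}
\end{theorem}

Let $b_*=\sin\beta_*\approx0.9315$, where $\beta_*\in(0,\pi/2)$ is the root of $\tan\beta-\beta=\frac\pi2\sin^2\beta$.

\begin{theorem}\label{geo}
{\rm(i)} Suppose that exactly one exponent $s$ is positive. Then for some $C_H>0$
\[
m-E_n=C_He^{-2\pi n/s}(1+r_n),\qquad\text{so that}\qquad\frac{m-E_{n+1}}{m-E_n}\to e^{-2\pi/s}.
\]
Here $r_n=O(e^{-cn})$ if $d=1$, and $r_n=O(1/n)$ otherwise.

{\rm(ii)} If $0<\|B\|<b_*$, then $d=1$ and $s=s_1>0$. If in addition $B=\pm I\sin\beta$, $0<\beta<\beta_*$, then $s$ is the positive root of
\begin{equation}\label{seq}
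s\cosh(\pi s/2)\sin2\beta=2\sinh(s\beta).
\end{equation}

{\rm(iii)} If $B=-bI$, where $b>b_*$ is close enough to $b_*$, then $(m-E_{n+1})/(m-E_n)$ has no limit.
\end{theorem}

\begin{remark}
For the example $w=\varepsilon(p)+\varepsilon(p+q)+\varepsilon(q)$ of \cite{ALR} one has $B=I/2$. Thus $s\approx0.4137$ and $e^{2\pi/s}\approx3.9\cdot10^6$.

Case (iii) occurs for $w=\varepsilon(p)+\varepsilon(q)+\frac b{1-b}\varepsilon(p-q)$, with $\varepsilon(p)=\sum_i(1-\cos p_i)$, $v=1$ and $u=\frac12\int w(0,q)^{-1}dq+C\varepsilon$, where $C$ is large. The number $b_*/(1-b_*)\approx13.607$ is the critical mass ratio known from the problem of two fermions and a third particle; see \cite{Ef73,Lak}.

The case $B=0$ includes $w=\varepsilon(p)+\varepsilon(q)$. For the related finiteness results in the spin-boson model see \cite{Ibr}.
\end{remark}

\begin{remark}
Since $N$ takes integer values, the order of the remainder in \eqref{Nz} is optimal. We do not compute $U$ or $C_H$, which depend on all the data, and we do not optimize $c$. We make no claim about three-particle Schr\"odinger operators.
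\end{remark}

\section{The scale-invariant limit form}

From now on $m=0$ and $\gamma=\theta/2$. We take $(I-B^2)^{1/2}A^{1/2}p$ as the new variable $p$, and similarly for $q$. The torus becomes a parallelepiped $\Omega$ centered at $0$. Choose isometries $\iota_1,\iota_2:\R^3\to\R^6$ with $\iota_1^*\iota_2=-B$, and parametrize pairs by $p=\iota_1^*k$, $q=\iota_2^*k$, $k\in\R^6$. Then
\[
w=|k|^2+O(|k|^{2+\theta}),\qquad w\asymp|k|^2\ \text{ on }\Omega^2.
\]
Functions on $\R^6$ and $\Sp^5$ are taken symmetric under the isometry $p\leftrightarrow q$.

Let $\cX_\sigma$ be the space of triples $X=(f_0,\xi,g)$ with finite norm
\[
\|X\|_\sigma^2=|f_0|^2+4\pi^2\int_{\R^3}|p|^{1-2\sigma}|\xi|^2dp+\int_{\R^6}|k|^{2-2\sigma}|g|^2dk .
\]
We write $\cX=\cX_0$ and $\|X\|=\|X\|_0$. Put
\[
Q_0[X]=\|X\|^2-2\int\frac{\xi(q)\overline{\xi(p)}}{|k|^2}\,dk,\qquad
G\xi=\frac{\xi(p)+\xi(q)}{|k|^2},\qquad\Psi=g-G\xi .
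\]
After the substitution $\xi=|p|^{-2}b$, $b\in L_2(|p|^{-3}dp)$, the kernel $|k|^{-2}$ becomes $O(e^{-|\log|p|-\log|q||})$. Schur's test therefore gives
\begin{equation}\label{schur}
|Q_0[X,X']|\le C\|X\|_\sigma\|X'\|_{-\sigma},\qquad|\sigma|\le1/2.
\end{equation}
Integration over $k$ at fixed $p$ gives
\begin{equation}\label{Gest}
\int_{|k|>r}(G|\xi|)^2dk\le C\int\frac{|\xi|^2}{|p|+r}\,dp,\qquad r\ge0.
\end{equation}

We pass to position space and to the logarithmic radius $x$. Write the unitary inverse Fourier transform of $\Psi$ as $|\mathbf r|^{-2}\psi(x,\mathbf r/|\mathbf r|)$, $x=\log|\mathbf r|$. Then $\|\Psi\|=\|e^x\psi\|$. Similarly, write
\[
\check\xi(y)=\int e^{i(p,y)}\xi(p)\,dp=|y|^{-1}\zeta(x,y/|y|),\qquad x=\log|y|.
\]
A hat over $\psi$ or $\zeta$ denotes the unitary Fourier transform in $x$.

Let $\fA=4-\Delta_{\Sp^5}$. For $\zeta\in L_2(\Sp^2)$ let $\mu_\zeta$ be the sum of the images of the measure $\zeta\,de$ under $\iota_1$ and $\iota_2$. It is carried by two disjoint spheres of codimension three. Hence $\zeta\mapsto\fA^{-1}\mu_\zeta$ is bounded into $H^{1/4}(\Sp^5)$, and $\fA^{-1}\mu_\zeta\in H^1$ only if $\zeta=0$. So we can define a form in $L_2(\Sp^5)$ by
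\[
\fa[h-\fA^{-1}\mu_\zeta]=\fA[h]+M(0)[\zeta],\qquad h\in H^1(\Sp^5),\quad\zeta\in H^{1/2}(\Sp^2).
\]

\begin{lemma}\label{sep}
The form $\fa$ is closed and bounded below, and it has discrete spectrum. Its non-positive eigenvalues are $-s_1^2,\dots,-s_d^2$, and $\ind\fa=\ind M(0)$. For $X\in\cX$,
\begin{equation}\label{sepf}
Q_0[X]=|f_0|^2+\int_\R\big(\fa[\hat\psi(\lambda)]+\lambda^2\|\hat\psi(\lambda)\|^2\big)d\lambda.
\end{equation}
\end{lemma}

\begin{proof}
We have $d_\ell(0)\asymp1+\ell$, and $K(0)$ is smoothing. Thus $\fa$ is coercive on $H^1\oplus H^{1/2}$ modulo a compact form. This space embeds injectively and compactly in $L_2(\Sp^5)$. By Ehrling's lemma $\fa+C\|\cdot\|^2$ is equivalent to its squared norm. This proves the first assertion.

The part of $Q_0$ that contains $\xi$ equals
\begin{equation}\label{pos}
\frac1{2\pi}(\sqrt{-\Delta}\,\check\xi,\check\xi)-2\iint\frac{\check\xi(y')\overline{\check\xi(y)}}{4\pi^3|\iota_1y-\iota_2y'|^4}\,dy\,dy'=\int M(\lambda)[\hat\zeta(\lambda)]\,d\lambda .
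\end{equation}
Here we used the Mellin diagonalization $(\sqrt{-\Delta}\,\check\xi,\check\xi)=\int D(\lambda)[\hat\zeta]\,d\lambda$; see \cite{Y99}. The part that contains $g$ equals
\[
\int(\fA+\lambda^2)\big[\hat\psi+(\fA+\lambda^2)^{-1}\mu_{\hat\zeta}\big]\,d\lambda .
\]

The Green function of $\fA-\partial_x^2$ on $\R\times\Sp^5$ is $\mathcal G(x,t)=(4\pi^3)^{-1}(2\cosh x-2t)^{-2}$, where $t$ is the cosine of the angle. By the ground state representation \cite[Proposition 4.1]{FLS}, the first term of \eqref{pos} is
\[
\pi^{-2}\|\zeta\|^2+\iint\mathcal G(x-x',(e,e'))\,|\zeta(x,e)-\zeta(x',e')|^2 .
\]
So $M(\lambda)-M(0)$ has the kernel $2\int(1-\cos\lambda x)\{\mathcal G(x,(e,e'))+\mathcal G(x,-(Be,e'))\}dx$. In other words,
\begin{equation}\label{weyl}
M(\lambda)[\zeta]-M(0)[\zeta]=\big((\fA^{-1}-(\fA+\lambda^2)^{-1})\mu_\zeta,\mu_\zeta\big).
\end{equation}
For $\psi=h-\fA^{-1}\mu_\zeta$, expanding the squares and using \eqref{weyl} we get
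\begin{equation}\label{krein}
\fa[\psi]+\lambda^2\|\psi\|^2=(\fA+\lambda^2)\big[\psi+(\fA+\lambda^2)^{-1}\mu_\zeta\big]+M(\lambda)[\zeta].
\end{equation}
This gives \eqref{sepf}. It also shows that $\fa+\lambda^2$ and $M(\lambda)$ have the same index and nullity.
\end{proof}

Let $\psi_1,\dots,\psi_d$ be orthonormal eigenfunctions for the eigenvalues $-s_j^2$. Their charges $\zeta_j\in\ker M(s_j)$ are smooth. Define $\Pi X:\R\to\C^d$ by $(\Pi X)_j(x)=(\psi(x,\cdot),\psi_j)$. For $\varphi:\R\to\C^d$ let $J\varphi$ be the triple with $f_0=0$, $\psi=\sum\varphi_j\psi_j$ and $\zeta=\sum\varphi_j\zeta_j$. Put
\[
\fq[\varphi]=\sum_j\int\big(|\varphi_j'|^2-s_j^2|\varphi_j|^2\big)dx,\qquad Q_1[X]=Q_0[X]+(s_1^2+1)\|\Pi X\|_{L_2}^2 .
\]

\begin{lemma}\label{PJ}
{\rm(a)} $\|e^{\sigma x}\Pi X\|_{L_2}\le C\|X\|_\sigma$ for $|\sigma|\le1/2$.

{\rm(b)} The $\xi$-component of $J\varphi$ satisfies $\||p|^{1/2+\sigma}\xi\|\le C\|e^{-\sigma x}\varphi\|_{H^n}$ for $n=0,1,2$ and $-1/2\le\sigma\le n-1/2$.

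{\rm(c)} $\|J\varphi\|_\sigma\le C\|e^{\sigma x}\varphi\|_{H^1}$ for $0\le\sigma\le1$, and $\|J\varphi\|_1\le C\|e^x\varphi\|_{L_2}$.

{\rm(d)} $\Pi J=I$, $Q_0[X,J\varphi]=\fq[\Pi X,\varphi]$, $\|\Pi X\|_{H^1}\le C\|X\|$, and $Q_1[X]\asymp\|X\|^2$.
\end{lemma}

\begin{proof}
(a) The contribution of $g$ to $\|e^{\sigma x}\psi\|$ is bounded by Hardy's inequality in $\R^6$. The operators $\zeta\mapsto(\fA+(\lambda+i\sigma)^2)^{-1}\mu_\zeta$ are uniformly bounded between the $L_2$ spaces. Hence the contribution of $\xi$ is at most $C\|e^{\sigma x}\zeta\|=C\||y|^{\sigma-1/2}\check\xi\|$. Now apply Hardy's inequality in $\R^3$.

(b) For $\sigma=-1/2$ and $\sigma=n-1/2$, differentiate $\check\xi=|y|^{-1}\sum\varphi_j\zeta_j$. Then interpolate.

(c) For $\sigma=0$ use (b), \eqref{krein} and $M(\lambda)\ge-C$. For $\sigma=1$, Hardy's inequality in $p$ gives $\||p|^{-1/2}\xi\|\le C\||y|^{1/2}\check\xi\|\le C\|e^x\varphi\|$. Also $\|g\|\le\|e^x\varphi\|+\|G\xi\|$, and \eqref{Gest} applies. Then interpolate.

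(d) The identities follow from \eqref{sepf}. The other eigenvalues of $\fa$ are bounded below by a positive number. Hence $Q_1[X]\ge c(\|\Pi X\|_{H^1}^2+\|\zeta\|_{L_2}^2)$. By \eqref{pos}, $\|X\|^2\le Q_0[X]+C\|\zeta\|_{L_2}^2$. The upper bound for $Q_1$ follows from \eqref{schur} and (a).
\end{proof}

\section{The quadratic form of $H$ at the threshold}

We use the measure $dp$ on $\Omega$ and $dk$ on $\Omega^2$. Note that $dk=c_B\,dp\,dq$ with a constant $c_B$. Multiply $f_1$, $f_2$ and $v$ by suitable constants and complete the square. This gives
\begin{equation}\label{square}
(Hf,f)=\int_{\Omega^2}w\Big|f_2+\frac{v(q)f_1(p)+v(p)f_1(q)}w\Big|^2dk+\Phi[f_0,f_1],
\end{equation}
where, with a constant $c_0$,
\[
\Phi=u_0|f_0|^2+2c_0\Re\overline{f_0}\int_\Omega vf_1+\int_\Omega\Delta|f_1|^2-2\int_{\Omega^2}\frac{v(p)v(q)f_1(q)\overline{f_1(p)}}w\,dk .
\]
In this normalization $\Delta(p)=u(p)-2c_B\int_\Omega v^2(q)w(p,q)^{-1}dq$.

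\begin{lemma}\label{Del}
$\Delta(p)=4\pi^2v^2(0)|p|+O(|p|^{1+\theta})$, and $\Delta(p)\ge c|p|$ on $\Omega$.
\end{lemma}

\begin{proof}
Put $R_p(q)=\frac12\sum_\pm w(\pm p,q)^{-1}-w(0,q)^{-1}$. Let $R_p^0$ be the same expression with $|k|^2$ in place of $w$. By evenness,
\[
\Delta(p)=O(|p|^{1+\theta})-2c_B\int_\Omega v^2R_p\,dq .
\]
The difference $v^2R_p-v^2(0)R_p^0$ is $O(|p|^\theta|q|^{-2})$ for $|q|\le2|p|$. By Taylor's formula it is $O(|p|^2|q|^{\theta-4})$ for $|q|>2|p|$. Both bounds integrate to $O(|p|^{1+\theta})$. The integral of $R_p^0$ outside $\Omega$ is $O(|p|^2)$.

Finally, take the component $z$ of $k$ orthogonal to $\iota_1\R^3$ as the variable of integration. Then
\[
c_B\int_{\R^3}R_p^0\,dq=\int_{\R^3}\Big(\frac1{|p|^2+|z|^2}-\frac1{|z|^2}\Big)dz=-2\pi^2|p| .
\]
The lower bound now follows from Assumption \ref{A2} and continuity.
\end{proof}

Fix a small $r_0>0$. Let $\nu(p)=v(p)/v^2(0)$ for $|p|<r_0$, and $\nu=1$ elsewhere. We link $f$ and $X$ by the relations
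\begin{equation}\label{link}
f_1=\nu\xi\ \text{ on }\Omega,\qquad
f_2=\frac{|k|}{\sqrt w}\,g-\frac{v(q)f_1(p)+v(p)f_1(q)}w\ \text{ on }\Omega^2,
\end{equation}
with the same $f_0$. For $f\in\mathcal H$ they define $X(f)\in\cX$, where $\xi$ and $g$ are extended by zero. For $X\in\cX\cap\cX_1$ they define $f(X)\in\mathcal H$, by \eqref{Gest}. For $|p|,|q|<r_0$ we have
\begin{equation}\label{f2}
f_2=a\Psi+O(|k|^\theta)g,\qquad a=\frac{v(p)v(q)|k|^2}{v^2(0)w}=1+O(|k|^\theta).
\end{equation}
Define on $\cX$ the forms
\[
Q[X]=\int|k|^2|g|^2dk+\Phi[f_0,\nu\xi|_\Omega]+4\pi^2\int_{\R^3\setminus\Omega}|p||\xi|^2dp,\qquad V=Q-Q_0 .
\]
By \eqref{square},
\begin{equation}\label{HQ}
(Hf,f)=Q[X(f)],\qquad(Hf(X),f(X))\le Q[X].
\end{equation}
The form $V$ does not involve $g$. Put
\[
|X|_*^2=|f_0|^2+\int|p|\min(1,|p|)^{2\gamma}|\xi|^2dp,
\]
and let $\Pi_+X$ be the restriction of $\Pi X$ to $\R_+$.

\begin{lemma}\label{V}
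{\rm(a)} $|V[X,X']|\le C|X|_*|X'|_*$.

{\rm(b)} Suppose that $\xi$ is supported in $\Omega$, $f_0'=0$, $\xi'\in L_1$ and $\int\xi'dp=0$. Then
\[
|V[X,X']|\le C\big(|f_0|+\||p|^{-1/2}\xi\|\big)\,\||p|^{3/2+\gamma}\xi'\| .
\]

{\rm(c)} The form $Q[X]+C\|\Pi_+X\|_{L_2}^2$ is coercive on $\cX$ modulo a compact form, if $C$ is large.
\end{lemma}

\begin{proof}
The form $V$ consists of the terms with $f_0$, of multiplication by a function that is $O(|p|^{1+\theta})$ and supported in $\Omega$, and of an integral operator with the kernel
\[
V(p,q)=2c_B\big(|k|^{-2}-1_{\Omega^2}(v\nu)(p)(v\nu)(q)w^{-1}\big)=O\big(\min(1,|k|)^\theta|k|^{-2}\big).
\]
Schur's test, as in \eqref{schur}, gives (a).

(b) Since $\int\xi'=0$, we may replace $V(p,q)$ by $V(p,q)-V(0,q)$. In the term with $f_0$ we may replace $1_\Omega v\nu$ by $1_\Omega v\nu-1=O(\min(1,|p|)^\theta)$. For $q\in\Omega$,
\[
|V(p,q)-V(0,q)|\le C\min(|p|,|q|)^\theta|q|^{-2}.
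\]
For $|p|\ge\min(|q|,r_0)$ this bound holds for each of the two terms. For smaller $|p|$ it follows from $(v\nu)(p)=1+O(|p|^\theta)$ and
\[
\nabla_p\big(|k|^{-2}-(v\nu)(q)w^{-1}\big)=O(|q|^{\theta-3}).
\]
Substitute $\xi=|q|^{-1}b$ and $\xi'=|p|^{-3-\gamma}b'$. The kernel in $L_2(|p|^{-3}dp)$ is then $O(e^{-\gamma|\log|p|-\log|q||})$, so Schur's test applies. The remaining terms are bounded by the Cauchy--Schwarz inequality.

(c) Let $X_<$ be the part of $(0,\xi,g)$ with $|p|<r$ and $|k|<r$, and let $X_>=X-X_<$. The form $Q[X_<,X_>]$ is Hilbert--Schmidt. By Lemma \ref{Del}, $Q[X_>]$ is coercive modulo a compact form. For small $r$, part (a) and Lemma \ref{PJ}(d) give
\[
Q[X_<]\ge c\|X_<\|^2-C\|\Pi X_<\|_{L_2(\R)}^2 .
\]
By Lemma \ref{PJ}(a), $e^{-x/2}\Pi X_<$ and $e^{x/2}\Pi X_>$ are bounded in $L_2$ by $C\|X\|$. The functions $\Pi X_<$ and $\Pi X_>$ are also bounded in $H^1$. Hence the maps $X\mapsto\Pi X_<\in L_2(\R_-)$ and $X\mapsto\Pi X_>\in L_2(\R_+)$ are compact. This proves (c).
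\end{proof}

\section{A normal form at the threshold}

Let $\cS_\sigma$ be the space of functions $\varphi:\R_+\to\C^d$ with finite norm
\[
\|\varphi\|_{1,\sigma}^2=\int_0^\infty e^{2\sigma x}(|\varphi'|^2+|\varphi|^2)\,dx .
\]
For a function $\varphi$ on a half-line $[a,\infty)$, let $\varphi^e$ be its extension to the left by $\varphi(a)(1+x-a)_+$. Let $Z=\{X\in\cX:Q[X,\cdot]=0\}$. For an element of $Z$ we have $g=0$, and $\xi$ is supported in $\Omega$.

\begin{proposition}\label{NF}
There exist $x_0>0$, $C_0>0$, $\sigma\in(0,\gamma]$, a Hermitian matrix $\Theta$, and Hilbert spaces $\cF_\pm$ with $\dim\cF_-<\infty$, that have the following properties. Put $P=1+C_0e^{-2\gamma x}$ and
\[
\ft[\phi]=\sum_j\int_{x_0}^\infty\big(P|\phi_j'|^2+(P-1-s_j^2)|\phi_j|^2\big)dx+(\Theta\phi(x_0),\phi(x_0)).
\]

{\rm(a)} There is a linear map $X\mapsto(\phi,F_+,F_-,X^0)$ from $\cX$ to $H^1(x_0,\infty)\oplus\cF_+\oplus\cF_-\oplus Z$ such that
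\begin{gather*}
Q[X]=\ft[\phi]+\|F_+\|^2-\|F_-\|^2,\\
\|X-X^0\|+\|e^{\gamma x}(\Pi(X-X^0)-\phi)\|_{L_2(x_0,\infty)}\le C(\|\phi\|_{H^1}+\|F_+\|+\|F_-\|).
\end{gather*}
Moreover, $\Pi_+Z\subset\cS_\gamma$.

{\rm(b)} There is a linear map $(\phi,F_-)\mapsto X=J\phi^e+X_1$ such that
\[
Q[X]\le\ft[\phi]-\|F_-\|^2,\qquad\|X_1\|+\|X_1\|_\sigma\le C(|\phi(x_0)|+\|F_-\|).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. An auxiliary variable.} Write $X=J\varphi^e+Y$ with $\varphi=\Pi_+X$ and $Y\in\ker\Pi_+$. Let $\fq_+$ be the form $\fq$ on $\R_+$. By Lemmas \ref{PJ} and \ref{V}(a),
\begin{gather*}
Q[X]=\fq_+[\varphi]+\mathfrak c[\varphi]+2\Re\mathfrak b[\varphi,Y]+Q[Y],\\
|\mathfrak c[\varphi]|\le C_0\|\varphi\|_{1,-\gamma}^2,\qquad
|\mathfrak b[\varphi,Y]|\le C\|\varphi\|_{1,-\gamma}\big(|Y|_*+\|\Pi Y\|_{H^1}\big).
\end{gather*}
Choose a bounded operator $T$ in $\cS_{-\gamma}$ with $\|T\varphi\|_{1,-\gamma}^2=C_0\|\varphi\|_{1,-\gamma}^2-\mathfrak c[\varphi]$. On $\cX\oplus\cS_{-\gamma}$ define
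\[
\widehat Q[X,\rho]=Q[X]+\|\rho-T\Pi_+X\|_{1,-\gamma}^2 .
\]
Put $\eta=(Y,\rho)$ and $\tilde\fq[\varphi]=\fq_+[\varphi]+C_0\|\varphi\|_{1,-\gamma}^2$. Then
\[
\widehat Q=\tilde\fq[\varphi]+2\Re\tilde{\mathfrak b}[\varphi,\eta]+Q[Y]+\|\rho\|^2_{1,-\gamma},
\]
where $\tilde{\mathfrak b}[\cdot,\eta]$ is a bounded functional on $\cS_{-\gamma}$. The form $\tilde\fq$ is local, and its equations are
\begin{equation}\label{ode}
-(Py')'+(P-1-s_j^2)y=0 .
\end{equation}
Up to $O(e^{-\gamma x})$, their solutions and the derivatives of these solutions are those of $y''+s_j^2y=0$. In particular, no nonzero solution lies in $H^1(\R_+)$. The transfer matrix from $x'$ to $x$ is $O(1+|x-x'|)$.

\emph{Step 2. Removal of the coupling.} We can write $\tilde{\mathfrak b}[\varphi,\eta]=\int\{(\varphi',r_1)+(\varphi,r_2)\}dx$ with $e^{\gamma x}r_1,e^{\gamma x}r_2\in L_2$. Solve
\[
-(Py_j'+r_{1,j})'+(P-1-s_j^2)y_j+r_{2,j}=0
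\]
by variation of constants, integrating from $+\infty$. This gives a solution $y=R\eta$ with
\begin{equation}\label{R}
\|R\eta\|_{1,\gamma}\le C\big(|Y|_*+\|\Pi Y\|_{H^1}+\|\rho\|_{1,-\gamma}\big).
\end{equation}
The functional $\tilde\fq[\cdot,R\eta]+\tilde{\mathfrak b}[\cdot,\eta]$ vanishes on $H_0^1(\R_+)$. So in the coordinates $(\phi,\eta)$, where $\phi=\varphi-R\eta$, we have
\begin{equation}\label{coord}
\widehat Q=\tilde\fq[\phi]+2\Re(\phi(0),\beta\eta)+\mathcal A[\eta],
\end{equation}
with a bounded operator $\beta$ and a bounded form $\mathcal A$.

The null space of $\widehat Q$ is $\widehat Z=\{(X,T\Pi_+X):X\in Z\}$. On it $\phi$ solves \eqref{ode}, so $\phi=0$. Hence $\Pi_+Z\subset\cS_\gamma$.

\emph{Step 3. The boundary condition.} Let $\cK(a)$ be the subspace on which $\phi=0$ for $x\ge a$. On it the map $\Pi_+X=\phi+R\eta$ is compact into $L_2$. By Lemma \ref{V}(c), $\widehat Q$ is coercive on $\cK(a)$ modulo a compact form.

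Let $F\notin\widehat Z$ be a null vector of $\widehat Q|_{\cK(a)}$, and let $a'>a$. Then $F$ is not a null vector on $\cK(a')$. Otherwise its coordinate $\phi$ would solve \eqref{ode} on $(0,a')$ and vanish on $(a,a')$. It would then vanish identically, and \eqref{coord} would give $F\in\widehat Z$. Hence the index on $\cK(a')$ is strictly greater than the index on $\cK(a)$. The index on $\cK(1)$ is finite, so such an $F$ exists for only finitely many $a\in(0,1)$. Choose $x_0\in(0,1)$ different from these values.

Put $\mathfrak m[X,\rho]=|X|_*^2+\|\Pi X\|_{L_2}^2$. For large $C$ the form $\widehat Q+C\mathfrak m$ is an equivalent scalar product, by Lemmas \ref{PJ}(d) and \ref{V}(a). The spectral decomposition of $\widehat Q|_{\cK(x_0)}$ in this scalar product gives
\[
\cK(x_0)=\cF_+\oplus\cF_-\oplus\widehat Z .
\]
We give $\cF_\pm$ the equivalent norms $(\pm\widehat Q)^{1/2}$.

Fix $\chi_0\in C_0^\infty(\R_+)$ with $\chi_0(x_0)=1$. For $a\in\C^d$, take the vector with the coordinates $(a\chi_0,0)$. Add an element of $\cF_+\oplus\cF_-$ to obtain a vector $e_a$ that is $\widehat Q$-orthogonal to $\cK(x_0)$. For $\phi\in H^1(x_0,\infty)$ and $a=\phi(x_0)$, let $\mathcal E\phi$ be the sum of $e_a$ and the vector with the coordinates $(1_{(x_0,\infty)}(\phi-a\chi_0),0)$.

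By \eqref{coord}, $\mathcal E\phi$ is $\widehat Q$-orthogonal to $\cK(x_0)$, and $\widehat Q[\mathcal E\phi]=\ft[\phi]$ for a suitable $\Theta$. Every vector has a unique representation $\mathcal E\phi+F_++F_-+F_0$ with $F_0\in\widehat Z$. Apply this to $(X,T\Pi_+X)$, and let $X^0$ be the $\cX$-component of $F_0$. Then (a) follows from \eqref{R}.

\emph{Step 4. Decay.} For (b), let $X$ be the $\cX$-component of $\mathcal E\phi+F_-$, and note that $Q\le\widehat Q$. By Lemma \ref{PJ}(c), it remains to show that the $\cX$-components of the vectors $e_a$ and of the eigenvectors spanning $\cF_-$ belong to $\cX_\sigma$.

Let $F=(X,\rho)$ be one of these vectors. Then $\Pi_+X\in\cS_\gamma$. For some real $\mu$, the functional $\widehat Q[F,\cdot]-\mu\,\mathfrak m[F,\cdot]$ vanishes on $\cK(x_0)$. It is therefore bounded by the $H^1$ norm of the coordinate $\phi$ of its argument. For the vector $(Y,\rho)=(Y,0)$ with $Y\in\ker\Pi$, this coordinate is $-R(Y,0)$, and its norm is at most $C|Y|_*$ by \eqref{R}. Using Lemma \ref{V}(a), we obtain
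\[
|Q_0[X,Y]|\le C|Y|_*,\qquad Y\in\ker\Pi .
\]
By the Hahn--Banach theorem this functional of $Y$ extends to a functional $l$ on $\cX$ with the same bound. Define $X_2\in\cX$ by $Q_1[X_2,\cdot]=l$. By Lemma \ref{PJ}(d), $X-J\Pi X=X_2-J\Pi X_2$.

The operator $Q_1$ is positive definite in $\cX$. It is bounded in $\cX_{1/2}$ by \eqref{schur} and Lemma \ref{PJ}(a). For small $\epsilon>0$ we have $\|I-\epsilon Q_1\|<1$ in $\cX$. By interpolation the same holds in $\cX_\sigma$ for some $\sigma\in(0,\gamma]$; this is a simple case of an argument of Shneiberg \cite{Shn}. Since $|Y|_*\le C\|Y\|_{-\sigma}$, the Neumann series gives $X_2\in\cX_\sigma$.

Next, by Lemma \ref{PJ}(b),
\[
\big|\fq[\Pi X_2,\chi]+(s_1^2+1)(\Pi X_2,\chi)\big|=|l(J\chi)|\le C\|e^{-\sigma x}\chi\|_{H^1}.
\]
The Green functions of $-\partial_x^2+s_1^2+1-s_j^2$ are $O(e^{-|x|})$. Hence $e^{\sigma x}\Pi X_2\in H^1(\R)$. Also $e^{\sigma x}\Pi X\in H^1(\R)$. By Lemma \ref{PJ}(c), $X=X_2+J\Pi(X-X_2)\in\cX_\sigma$.
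\end{proof}

\section{Reduction to a one-dimensional problem}

Let $\kappa=e^{-L}$ be small. Put $\Lambda=\kappa^{-\sigma/10}$ and
\[
W(x)=\min\{(\kappa^2e^{2x}-\Lambda^{-1})_+,\Lambda\}.
\]
This function vanishes for $x\le x_1=L-\frac12\log\Lambda$.

The next lemma deals with the threshold states of $H$. Its error term does not contain $X^0$.

\begin{lemma}\label{mass}
Let $f\in\mathcal H$, where $f_1$ vanishes near $0$. Let $X(f)=X'+X^0$ with $X^0\in Z$. Then
\[
\kappa^2\|f\|^2\ge\int W|\Pi X'|^2dx-C\kappa^\gamma\Lambda^3\|X'\|^2 .
\]
\end{lemma}

\begin{proof}
Let $X=X(f)=(f_0,\xi,g)$, and put
\[
S=\kappa\|f\|+\|X'\|,\qquad I^2=\int W|\Pi X'|^2dx\le C\Lambda\|X'\|^2 .
\]
The $g$-component of $X^0$ is zero, so $\||k|g\|\le S$.

\emph{Step 1.} We show that
\begin{equation}\label{xi}
\int\frac{\kappa^2|\xi|^2}{|p|+\kappa}\,dp\le CS^2 .
\end{equation}
Let $O$ be a shell $\varrho/2<|p|<\varrho$ with $\kappa\le\varrho\le r_0$, or the ball $|p|<\varrho=\kappa$. By \eqref{f2}, $|\xi(p)+\xi(q)|\le C(\varrho^2|f_2|+\varrho|k||g|)$ on $O^2$. Also $\iint_{O^2}|\xi(p)+\xi(q)|^2\ge2|O|\int_O|\xi|^2$. Hence
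\[
\kappa^2\varrho^{-1}\int_O|\xi|^2\le C\int_{O^2}\big(\kappa^2|f_2|^2+|k|^2|g|^2\big).
\]
Sum over dyadic shells, and use $\xi=f_1$ for $|p|>r_0$. This gives \eqref{xi}. Since $X^0=X-X'$, it follows that
\begin{equation}\label{X0}
\kappa^2|f_0^0|^2+\int|p|\min(1,\kappa^2|p|^{-2})|\xi^0|^2dp\le CS^2 .
\end{equation}

\emph{Step 2.} We estimate the contribution of $X^0$. Let $\chi$ solve $-\chi_j''-s_j^2\chi_j=W(\Pi X')_j$, with $\chi=0$ for $x\le x_1$. For $b=\gamma$ and $b=1+\gamma$ we have
\[
\|e^{-bx}\chi\|_{H^2}\le C\|e^{-bx}W\Pi X'\|\le C\kappa^b\Lambda^2S .
\]
By Lemma \ref{PJ}(b), the $\xi$-component $\xi_\chi$ of $J\chi$ satisfies $\||p|^{1/2+b}\xi_\chi\|\le C\kappa^b\Lambda^2S$. In particular $\xi_\chi\in L_1$. Also $\int\xi_\chi=0$, because $\check\xi_\chi$ vanishes near $y=0$.

The identity $\fq[\Pi X^0,\chi]=-V[X^0,J\chi]$ holds for all functions $\chi\in H^1(\R)$. It extends to the present $\chi$ by truncation, since $\Pi_+X^0\in\cS_\gamma$. Its left-hand side equals $\int W(\Pi X^0,\Pi X')dx$.

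Split $\xi^0$ at $|p|=\kappa$. Apply Lemma \ref{V}(a) to the inner part, and Lemma \ref{V}(b) to the outer part together with $f_0^0$. With \eqref{X0} this gives
\begin{equation}\label{angle}
\Big|\int W(\Pi X^0,\Pi X')dx\Big|\le CS\big(\||p|^{1/2+\gamma}\xi_\chi\|+\kappa^{-1}\||p|^{3/2+\gamma}\xi_\chi\|\big)\le C\kappa^\gamma\Lambda^2S^2 .
\end{equation}

\emph{Step 3.} We estimate the contribution of $X$. Put $\varphi=\kappa^{-1}e^{-2x}W\Pi X'$, and let $h$ be the function $\Psi$ of the triple $J\varphi$. Then
\[
\kappa(\Psi,h)=\int W(\Pi X,\Pi X')dx,\qquad\|h\|=\|e^x\varphi\|\le I .
\]
From the definition of $W$,
\[
\|\varphi\|_{H^1}\le C\kappa S,\qquad\|e^{x/2}\varphi\|\le C\kappa^{1/2}\Lambda S,\qquad\|e^{2x}\varphi\|\le C\kappa^{-1}\Lambda S .
\]
Let $r=\kappa^{1/2}$. By \eqref{Gest}, \eqref{xi} and Lemma \ref{PJ},
\[
\kappa\|1_{|k|>r}\Psi\|\le CS,\qquad
\|1_{|k|>r}h\|\le Cr^{-1}\|\varphi\|_{H^1}+Cr^{-1/2}\|e^{x/2}\varphi\|\le C\kappa^{1/4}\Lambda S .
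\]
For $|k|<r$ we use \eqref{f2} and Hardy's inequality $\||k|^{-1}h\|\le C\|e^{2x}\varphi\|$. They give
\[
\kappa|(1_{|k|<r}\Psi,h)|\le(1+Cr^\theta)\kappa\|f\|I+C\kappa r^\theta\||k|g\|\,\||k|^{-1}h\|\le\kappa\|f\|I+C\kappa^\gamma\Lambda S^2 .
\]
Since $\gamma\le1/4$, these bounds and \eqref{angle} yield $I^2\le\kappa\|f\|I+C\kappa^\gamma\Lambda^2S^2$. Hence
\[
I^2\le\kappa^2\|f\|^2+C\kappa^\gamma\Lambda^2\big(\kappa^2\|f\|^2+\|X'\|^2\big).
\]
Together with $I^2\le C\Lambda\|X'\|^2$, this proves the lemma.
\end{proof}

For $\delta\in[\kappa^{\sigma/2},2\kappa^{\sigma/2}]$ put $W^+=(1+\delta)\kappa^2e^{2x}$, $W^-=W$, and
\[
\ft^\pm[\phi]=\ft[\phi]\pm\delta\|\phi\|_{H^1}^2+\int_{x_0}^\infty W^\pm|\phi|^2dx .
\]

\begin{proposition}\label{sand}
For all small $\kappa$,
\[
\ind\ft^+\le N(-\kappa^2)-\dim\cF_-\le\ind\ft^- .
\]
\end{proposition}

\begin{proof}
\emph{Upper bound.} The index of $H+\kappa^2$ may be computed on the dense set of vectors $f$ admitted in Lemma \ref{mass}. Apply Proposition \ref{NF}(a) to $X(f)$, and put $n=\|\phi\|_{H^1}+\|F_+\|+\|F_-\|$. Replacing $\Pi X'$ by $\phi$ in Lemma \ref{mass} costs at most $C\Lambda e^{-\gamma x_1}n^2\le C\kappa^\gamma\Lambda^3n^2$. Since $\kappa^\gamma\Lambda^3=o(\delta)$, \eqref{HQ} gives
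\[
((H+\kappa^2)f,f)\ge\ft^-[\phi]+(1-\delta)\|F_+\|^2-(1+\delta)\|F_-\|^2 .
\]
The upper bound follows.

\emph{Lower bound.} For every $X\in\cX\cap\cX_1$ we have
\begin{equation}\label{up}
\kappa\|f(X)\|\le\kappa\|\Psi\|+C\kappa^\gamma\big(\|X\|+\kappa\|X\|_1\big).
\end{equation}
Indeed, let $r=\kappa^{1/2}$. By \eqref{f2} and \eqref{Gest}, $\|1_{|k|<r}(f_2-\Psi)\|\le Cr^\theta\|X\|_1$. The norms of $f_0$, $f_1$ and $1_{|k|>r}f_2$ are at most $C(r^{-1}\|X\|+r^{-1/2}\|\xi\|)$. Finally, $\|\xi\|^2\le\|X\|\|X\|_1$.

Take $(\phi,F_-)$ with $e^x\phi\in L_2$, and put $n=\|\phi\|_{H^1}+\|F_-\|$. Let $J\phi^e+X_1$ be given by Proposition \ref{NF}(b). Obtain $X_1^\kappa$ from $X_1$ by deleting the parts with $|p|<\kappa$ and $|k|<\kappa$. Then
\[
\|X_1-X_1^\kappa\|+\kappa\|X_1^\kappa\|_1\le C\kappa^\sigma n .
\]
Let $f=f(J\phi^e+X_1^\kappa)$. By \eqref{HQ}, $(Hf,f)\le\ft[\phi]-\|F_-\|^2+C\kappa^\sigma n^2$. By \eqref{up}, \eqref{Gest} and Lemma \ref{PJ}(c),
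\[
\kappa\|f\|\le(1+C\kappa^\gamma)\kappa\|e^x\phi\|+C\kappa^\sigma n .
\]
Therefore $((H+\kappa^2)f,f)\le\ft^+[\phi]-(1-\delta)\|F_-\|^2$. This gives the lower bound.
\end{proof}

\section{Asymptotics of the eigenvalues of $H$}

Let $P^\pm=P\pm\delta$. Let $y$ be the solution, decaying at $+\infty$, of
\[
-(P^\pm y')'+(P^\pm-1-s_j^2+W^\pm)y=0 .
\]
Its Pr\"ufer angle is the continuous function $\vartheta(x)$ with $\cot\vartheta=-P^\pm y'/y$ and $0<\vartheta<\pi/2$ for large $x$. Put $\vartheta_j^\pm=\vartheta(x_0)$.

The forms with a Dirichlet condition at $x_0$ are strictly monotone in $\delta$. So we can choose $\delta$ such that no $\vartheta_j^\pm$ is a multiple of $\pi$. By Sturm's oscillation theorem, the $j$-th Dirichlet form has index $\lfloor\vartheta_j^\pm/\pi\rfloor$. Split $\phi$ into a decaying solution and a function that vanishes at $x_0$. This gives
\begin{equation}\label{ind}
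\ind\ft^\pm=\sum_j\lfloor\vartheta_j^\pm/\pi\rfloor+\ind\big(\Theta+\diag(\cot\vartheta_j^\pm)\big).
\end{equation}

\begin{lemma}\label{pruf}
There are constants $a_j>0$, $\alpha_j>0$, $b_j\in\R$ and increasing diffeomorphisms $\Gamma_j$ of $\R$ such that
\[
\cot\Gamma_j(\tau)=a_j\cot(\tau+\alpha_j)+b_j,\qquad\vartheta_j^\pm=\Gamma_j(\tau_j(L))+O(e^{-cL}).
\]
\end{lemma}

\begin{proof}
We omit the index $j$. The Macdonald function $y_*=K_{is}(e^{x-L})$ solves $y''=(e^{2(x-L)}-s^2)y$. Let $x_2=L+C$ with a large fixed $C$, and let $x_3=L+\frac12\log\Lambda$. Put $\epsilon=\delta\Lambda+\Lambda^{-1}=O(e^{-cL})$.

On $[x_2,x_3]$ consider $r=-P^\pm y'/y$ and $r_*=-y_*'/y_*$. Comparison of Riccati equations gives $0<r\le C\Lambda^{1/2}$ and $r_*\asymp e^{x-L}$. Moreover,
\[
(r-r_*)'=(r+r_*)(r-r_*)+O(\epsilon).
\]
Integrating from $x_3$ to the left, we find $r(x_2)=r_*(x_2)+O(\epsilon)$.

On $[x_0,x_2]$ we use a reference equation. It is the equation of $y_*$ for $x\ge L/2$, and \eqref{ode} for $x<L/2$. Its coefficients differ from those of the equation of $y$ by $O(\epsilon)$, and its transfer matrices are $O(L^2)$. Continue $y_*$ to the left as a solution of the reference equation. By Gronwall's inequality, its Pr\"ufer angle differs from $\vartheta$ by $O(L^C\epsilon)$ throughout $[x_0,x_2]$.

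Near $x=L/2$, the function $y_*$ is a constant multiple of $\sin(s(L-x)+\beta)$ if $s>0$, and of $L-x+\beta$ if $s=0$. Here $\beta$ is a constant, and the error is $O(Le^{-L})$, also in the derivative. Let $y_1,y_2$ be the solutions of \eqref{ode} asymptotic to $\cos(\beta-sx)$ and $\sin(\beta-sx)$ if $s>0$, and to $1$ and $\beta-x$ if $s=0$. On $[x_0,L/2]$ the reference solution is then proportional to
\[
y_1\sin\tau+y_2\cos\tau,\qquad\tau=\tau_j(L),
\]
up to an exponentially small error.

The Wronskian $P(y_1'y_2-y_1y_2')$ is positive. Hence the cotangent of the angle of this combination at $x_0$ has the form $a\cot(\tau+\alpha)+b$ with $a>0$. We may take $\alpha>0$. The angle of the reference solution is continuous in $L$, so a single branch $\Gamma$ serves for all large $L$.
\end{proof}

{\bf Proof of Theorem \ref{main}.}
Proposition \ref{sand} and \eqref{ind} show that $N(z)<\infty$ for $z<m$. So the spectrum below $m$ is discrete. Put
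\[
\Theta'=\diag(a_j^{-1/2})\,\big(\Theta+\diag(b_j)\big)\diag(a_j^{-1/2}).
\]
For $\vartheta\in(0,\infty)^d$ let $n(\vartheta)$ be the index of the form
\[
\sum_j\int_0^{\vartheta_j}\big(|\phi_j'|^2-|\phi_j|^2\big)dx+(\Theta'\phi(0),\phi(0)),\qquad\phi_j(\vartheta_j)=0 .
\]
The function $n$ is non-decreasing in each $\vartheta_j$. If no $\vartheta_j$ is a multiple of $\pi$, it is given by the right-hand side of \eqref{ind} with $\Theta'$ and $\vartheta_j$ in place of $\Theta$ and $\vartheta_j^\pm$. Therefore
\begin{equation}\label{nlin}
\Big|n(\vartheta)-\frac1\pi\sum_j\vartheta_j\Big|\le d .
\end{equation}

By Lemma \ref{pruf} and \eqref{ind}, $\ind\ft^\pm$ equals a fixed integer plus the value of $n$ at the point $(\Gamma_j^{-1}(\vartheta_j^\pm)+\alpha_j)_j$. The coordinates of this point are $\tau_j(L)+\alpha_j+O(e^{-cL})$. Put $\mathcal N(t)=n(\tau(t)+\alpha)$. Since $\tau_j'(t)\ge ct^{-2}$ for large $t$, Proposition \ref{sand} gives
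\begin{equation}\label{final}
\mathcal N(L-e^{-cL})\le N(m-e^{-2L})-n_1\le\mathcal N(L+e^{-cL})
\end{equation}
for large $L$, with a fixed integer $n_1$ and a smaller $c$. Together with \eqref{nlin}, this proves \eqref{Nz} for every $B$. By Lemma \ref{expo}(a), $s_1=0$ if $B=0$, and $s_1>0$ otherwise. In particular (i) holds.

As $t$ grows, all the lengths $\vartheta_j=\tau_j(t)+\alpha_j$ strictly increase. The eigenvalues of the form that defines $n$ then decrease continuously and strictly. So the jump of $\mathcal N$ at $t$ equals the nullity of this form.

Its null vectors are $\phi_j=c_j\sin(\vartheta_j-x)$ with $(\Theta'\sin\vartheta+\cos\vartheta)(c_j)=0$, where functions of $\vartheta$ denote diagonal matrices. We have
\[
2i(\Theta'\sin\vartheta+\cos\vartheta)=-(\Theta'-i)\big(I-Ue^{2i\tau(t)}\big)e^{-i\vartheta},\qquad U=(\Theta'-i)^{-1}(\Theta'+i)e^{2i\alpha}.
\]
The matrix $U$ is unitary, and $\mathcal N$ is the counting function of the roots of \eqref{sec}, up to an additive constant.

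Let $L_n=-\frac12\log(m-E_n)$. By \eqref{final}, $L_n=t_{n+n_0}+O(e^{-cL_n})$ for some integer $n_0$. By \eqref{Nz}, $L_n\asymp n$. This proves \eqref{En}. \qed

\medskip
{\bf Proof of Theorem \ref{geo}.}
(i) If $d=1$, the roots of \eqref{sec} form an arithmetic progression with step $\pi/s$, and \eqref{En} applies.

If $d>1$, write $U$ in blocks with respect to $\C\oplus\C^{d-1}$, and put $\omega=(1+it)/(1-it)$. For large $t$ the matrix $I-\omega U_{22}$ is invertible. Equation \eqref{sec} then reads
\[
\rho(t)e^{2ist}=1,\qquad\rho=U_{11}+\omega U_{12}(I-\omega U_{22})^{-1}U_{21}.
\]
The function $\rho$ is rational in $t$, and $|\rho(t)|=1$ because $U$ is unitary. So $\arg\rho(t)$ is a constant plus $O(1/t)$, and its derivative is $O(t^{-2})$. Hence the large roots are simple, and $t_n=\pi n/s+\mathrm{const}+O(1/n)$.

(ii) This is Lemma \ref{expo}(a)--(c).

(iii) By Lemma \ref{expo}(d), the exponents are $s,s',s',s'$ with $0<3s'<s$. The kernel of $M(s)$ consists of even functions, and that of $M(s')$ of odd functions.

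The operator $H$ commutes with the reflection $(p,q)\mapsto(-p,-q)$, and so do $Q_0$ and $Q$. Sections 3--7 therefore apply without change to the even parts of all the spaces, with the single exponent $s$. By (i), the gaps between those $L_n$ that belong to even eigenfunctions tend to $\pi/s$.

Suppose that the ratio in (iii) has a limit. Then $L_{n+1}-L_n\to\pi/(s+3s')$ by \eqref{Nz}. Each gap of the even subsequence is a sum of such differences, so $(s+3s')/s$ is an integer. But this number lies strictly between $1$ and $2$. \qed

\appendix
\section{}

\begin{lemma}\label{expo}
{\rm(a)} If $B=0$, then $d=1$ and $s_1=0$. If $B\ne0$, then $s_1>0$.

{\rm(b)} If $\|B\|<b_*$, then $d=1$.

{\rm(c)} If $B=\pm I\sin\beta$, $0<\beta<\pi/2$, then $M(s)$ annihilates the constants for exactly one $s>0$, and this $s$ solves \eqref{seq}.

{\rm(d)} If $B=-bI$, where $b>b_*$ is close to $b_*$, then the remaining exponents are three equal numbers $s'>0$. They belong to the harmonics of degree one, and $s'\to0$ as $b\to b_*+0$.
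\end{lemma}

\begin{proof}
By Lemma \ref{sep}, $\ind M(0)$ is the number of positive exponents, and $\dim\ker M(0)$ is the number of zero ones. The numbers $d_\ell(0)$ increase with $\ell$. Also $d_0(\lambda)=\lambda\coth(\pi\lambda/2)$, $d_0(0)=2/\pi$ and $d_1(0)=\pi/2$.

(a) For $B=0$ the kernel of $K(0)$ is the constant $1/(2\pi^2)$. So $M(0)$ vanishes on the constants and is positive on their orthogonal complement.

In general the kernel is a strictly convex function of $(Be,e')$, and $(Be,e')$ has mean zero. If $B\ne0$, Jensen's inequality gives $K(0)[1]>8=D(0)[1]$. Hence $\ind M(0)\ge1$.

(b) Let $b=\|B\|>0$. The kernel of $K(0)$ is a power series in $-(Be,e')$ with positive coefficients. The form with the kernel $(-(Be,e'))^n$ equals
\[
((-B)^{\otimes n}\zeta_n,\zeta_n)\le b^n|\zeta_n|^2,\qquad\zeta_n=\int\zeta(e)e^{\otimes n}de .
\]
So $K(0)$ is bounded above by the same operator for the matrix $-bI$.

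For this matrix, the Funk--Hecke formula shows that $K(\lambda)$ acts on the harmonics of degree $\ell$ as the number
\[
k_\ell(\lambda)=\frac1\pi\int_{-1}^1P_\ell(t)\,j_\lambda'(bt)\,dt ,
\]
where $P_\ell$ is the Legendre polynomial and
\[
j_\lambda(t)=\int_\R\frac{\cos\lambda x\,dx}{2\cosh x-2t}=\frac{\pi\sinh(\lambda\arccos(-t))}{\sqrt{1-t^2}\,\sinh\pi\lambda}.
\]
We have
\[
(2\cosh x-2bt)^{-2}=\int_0^\infty ye^{-2y\cosh x}e^{2ybt}dy,\qquad\int_{-1}^1P_\ell(t)e^{at}dt=\sqrt{2\pi/a}\,I_{\ell+1/2}(a).
\]
The last expression decreases strictly in $\ell$ and increases strictly in $a>0$. Hence $k_\ell(0)$ decreases strictly in $\ell$ and increases strictly in $b$.

Integration by parts gives $k_1(0)=(\tan\beta-\beta)/\sin^2\beta$, where $b=\sin\beta$. So $k_1(0)<d_1(0)$ exactly when $b<b_*$. In that case $M(0)$ is positive definite on the functions with mean zero. Thus $d\le1$, and $d=1$ by (a).

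(c) For scalar $B$, the eigenvalue of $M(\lambda)$ on the harmonics of each degree increases strictly in $\lambda\ge0$ by \eqref{weyl}, and it tends to infinity. On the constants it is negative at $\lambda=0$, by the proof of (a). For either sign of $B$,
\[
k_0(\lambda)=\frac{j_\lambda(b)-j_\lambda(-b)}{\pi b}=\frac{2\sinh\lambda\beta}{\sin2\beta\,\sinh(\pi\lambda/2)} .
\]
The equation $d_0(s)=k_0(s)$ is \eqref{seq}.

(d) At $b=b_*$ we have $d_1(0)=k_1(0)$ and $d_2(0)>k_2(0)$. For slightly larger $b$, the operator $M(0)$ is therefore negative on the degrees $0$ and $1$, and positive on all higher degrees. The assertion follows from continuity in $b$ and the strict monotonicity in $\lambda$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALM} S. Albeverio, S. N. Lakaev, Z. I. Muminov, Schr\"odinger operators on lattices. The Efimov effect and discrete spectrum asymptotics, Ann. Henri Poincar\'e 5 (2004), 743--772.
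\bibitem{ALR} S. Albeverio, S. N. Lakaev, T. H. Rasulov, On the spectrum of an Hamiltonian in Fock space. Discrete spectrum asymptotics, J. Stat. Phys. 127 (2007), 191--220. We use the numbering of arXiv:math-ph/0508028.
\bibitem{BFT} G. Basti, D. Ferretti, A. Teta, A zero-range model for the Efimov effect in the Born--Oppenheimer approximation, arXiv:2601.20762.
\bibitem{DFT} G. Dell'Antonio, R. Figari, A. Teta, Hamiltonians for systems of $N$ particles interacting through point interactions, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994), 253--290.
\bibitem{Ef70} V. Efimov, Energy levels arising from resonant two-body forces in a three-body system, Phys. Lett. B 33 (1970), 563--564.
\bibitem{Ef73} V. Efimov, Energy levels of three resonantly interacting particles, Nucl. Phys. A 210 (1973), 157--188.
\bibitem{FFT} D. Fermi, D. Ferretti, A. Teta, Rigorous derivation of the Efimov effect in a simple model, arXiv:2306.12157.
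\bibitem{FLS} R. L. Frank, E. H. Lieb, R. Seiringer, Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators, J. Amer. Math. Soc. 21 (2008), 925--950.
\bibitem{HM} A. Hassell, S. Marshall, Eigenvalues of Schr\"odinger operators with potential asymptotically homogeneous of degree $-2$, arXiv:math/0510617.
\bibitem{Ibr} O. O. Ibrogimov, Spectral analysis of the spin-boson Hamiltonian with two bosons for arbitrary coupling and bounded dispersion relation, arXiv:1901.11534.
\bibitem{Lak} S. N. Lakaev, Efimov effect in an internal spectral gap of a three-particle lattice Hamiltonian, arXiv:2610.26284.
\bibitem{LR} S. N. Lakaev, T. H. Rasulov, Efimov's effect in a model of perturbation theory of the essential spectrum, Funktsional. Anal. i Prilozhen. 37:1 (2003), 81--84.
\bibitem{MF} R. A. Minlos, L. D. Faddeev, Comment on the problem of three particles with point interactions, Sov. Phys. JETP 14 (1962), 1315--1316.
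\bibitem{MRT} M. I. Muminov, T. H. Rasulov, N. A. Tosheva, Analysis of the discrete spectrum of the family of $3\times3$ operator matrices, arXiv:2005.01922.
\bibitem{Ras} T. Kh. Rasulov, On the number of eigenvalues of a matrix operator, Siberian Math. J. 52 (2011), 316--328.
\bibitem{Shn} I. Ya. Shneiberg, Spectral properties of linear operators in interpolation families of Banach spaces, Mat. Issled. 9 (1974), 214--229.
\bibitem{Sob} A. V. Sobolev, The Efimov effect. Discrete spectrum asymptotics, Comm. Math. Phys. 156 (1993), 101--126.
\bibitem{Tam} H. Tamura, The Efimov effect of three-body Schr\"odinger operators: asymptotics for the number of negative eigenvalues, Nagoya Math. J. 130 (1993), 55--83.
\bibitem{Y74} D. R. Yafaev, On the theory of the discrete spectrum of the three-particle Schr\"odinger operator, Math. USSR-Sb. 23 (1974), 535--559.
\bibitem{Y99} D. R. Yafaev, Sharp constants in the Hardy--Rellich inequalities, J. Funct. Anal. 168 (1999), 121--144.
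\end{thebibliography}
\end{document}
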